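\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\title{The pseudoeffective threshold of the tangent bundle of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq 3$. H\"oring, Liu and Shao proved that $\Sym^kT_X\otimes\sO_X(l)$ has no sections if $l/k\leq d-3$. We show that the true threshold is $d-2-\frac{2}{n+1}$, up to an error that tends to zero as $d\to\infty$, uniformly in $n$ and $X$. For very general hypersurfaces of any degree $d\geq3$ we determine the distance from the threshold to $d-2$ up to a factor $2+\frac2n$.
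\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\geq2$ and degree $d\geq3$, with hyperplane class $H$. No positive symmetric power of $T_X$ has a non-zero section, but sections appear once $T_X$ is twisted by a large multiple of $H$. This paper is about the twist at which this happens.

\begin{definition}
Let $\zeta$ be the tautological class on $\pi\colon\PP(T_X)\to X$. The \emph{pseudoeffective threshold} $\tau(X)$ is the smallest real number $t$ such that $\zeta+t\pi^*H$ is pseudoeffective.
\end{definition}

Thus $H^0(X,\Sym^kT_X\otimes\sO_X(l))=0$ whenever $l<k\tau(X)$, and no larger number has this property. For $n\geq3$ the threshold determines the pseudoeffective cone of $\PP(T_X)$.

H\"oring, Liu and Shao \cite[Thm.1.3]{HLS22} deduced from a theorem of Br\"uckmann and Rackwitz \cite{BR90} that
\[
H^0(X,\Sym^k(T_X\otimes\sO_X(d-3)))=0\qquad\text{for all }k\geq1.
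\]
For surfaces this goes back to Bogomolov and De Oliveira \cite{BDO08}, and Etesse \cite{Ete22} has given another approach for cyclic covers. As $T_X\otimes\sO_X(d-2)$ is globally generated, one obtains
\[
d-3\leq\tau(X)\leq d-2 .
\]
The first inequality is strict for cubics \cite[Thm.1.4]{HLS22}, and Gounelas and Ottem \cite{GO20} found $\tau(X)=\frac43$ for a very general quartic surface. Related questions for other Fano manifolds are studied in \cite{FL24,SZ23}.

Our main result gives the asymptotically optimal form of the vanishing theorem. No genericity assumption is needed.

\begin{theorem}\label{thm:main}
For $n\geq2$, let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq3$. Then
\[
-\varepsilon(n,d)\ \leq\ \tau(X)-\Big(d-2-\frac{2}{n+1}\Big)\ <\ \frac{2}{(n+1)d},
\]
where
\[
\varepsilon(n,d)=\min\Big\{\frac{300\,n^2(n+\log d)}{d},\ \frac{31}{d^{1/4}}\Big\}.
\]
In particular $H^0(X,\Sym^kT_X\otimes\sO_X(l))=0$ if $l<k\big(d-2-\frac2{n+1}-\varepsilon(n,d)\big)$.
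\end{theorem}

The upper bound is a Riemann--Roch computation, and the theorem says that Riemann--Roch predicts the threshold almost exactly. To prove this we have to show that the base loci of the classes $\zeta+t\pi^*H$ are small. We take a Fujita approximation, modify the pull-back of $T_{\PP^{n+1}}$ along its negative part, and apply Bogomolov's inequality. The use of an elementary modification is borrowed from the restriction theorems of Bogomolov and Langer, see \cite[Sect.7.3]{HL10} and \cite{Lan04}. The facts on Fujita approximations come from \cite{BDPP13,BFJ09}.

We have not optimised the constants, and Theorem \ref{thm:main} improves on the bound $d-3$ only for large $d$. Our second result has no error term.

\begin{theorem}\label{thm:fermat}
For $n\geq2$ and $d\geq3$, let $X\subset\PP^{n+1}$ be the Fermat hypersurface or a very general hypersurface of degree $d$. Then
\[
\frac{2(d-1)}{(n+1)d}\ <\ d-2-\tau(X)\ \leq\ \frac{4(d-1)}{nd+2}.
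\]
In particular $H^0(X,\Sym^kT_X\otimes\sO_X(l))=0$ if $k\geq1$ and $l\leq k(d-2-\frac4n)$.
\end{theorem}

The two bounds differ by a factor less than $2+\frac2n$. The theorem improves on $d-3$ in every degree if $n\geq4$, and for $d\leq5$ if $n=3$. For instance a very general cubic satisfies $\tau(X)\geq1-\frac{8}{3n+2}$. Its tangent bundle, which becomes globally generated after twisting by $H$, therefore needs almost all of this twist to become pseudoeffective when $n$ is large. Quadrics behave differently, since their conformal structure gives $\tau(X)\leq d-3$ in every dimension.

The two theorems suggest that $\tau(X)\geq d-2-\frac{2}{n+1}$ might hold for every smooth hypersurface of degree $d\geq3$. Very general quartic surfaces would be a case of equality. We have not been able to decide this, and for arbitrary smooth hypersurfaces of small degree we obtain no lower bound beyond \cite{HLS22}.

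\section{Definitions and basic facts}

We work over $\C$ and projectivise in the sense of Grothendieck. For positivity of divisors we refer to \cite{Laz04}, and for slope semistability to \cite{HL10}. Pull-backs are usually omitted from the notation. For divisor classes, $A\leq B$ means that $B-A$ is pseudoeffective.

\subsection{Nef classes and semistable sheaves}

On a projective manifold of dimension $m$, intersection numbers of nef classes are monotone for $\leq$. For nef $\Q$-classes $A,B,L$ we use the following standard facts \cite[Sect.1.6, Sect.2.2]{Laz04}.
\begin{itemize}
\item (Siu) One has $\vol(A-B)\geq A^m-mA^{m-1}\cdot B$.
\item (Khovanskii--Teissier) The sequence $A^{m-1-i}\cdot L^i\cdot B$ is log-concave.
\item (Hodge index) The form $x\cdot y\cdot A^{m-2}$ is negative semidefinite on the orthogonal complement of any class with positive square.
\end{itemize}

For a torsion-free sheaf $\sF$ of rank $r$ we set $\Delta(\sF)=c_1(\sF)^2-2r\,\mathrm{ch}_2(\sF)$.

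\begin{theorem}[{\cite{Miy87}, \cite[Thm.3.2, Thm.5.1]{Lan04}}]\label{thm:bog}
Let $A,A'$ be ample $\Q$-classes on a projective manifold of dimension $m\geq2$, and let $\sF$ be torsion-free of rank $r$.
\begin{enumerate}[(a)]
\item If $\sF$ is semistable for $A'\cdot A^{m-2}$, then $\Delta(\sF)\cdot A^{m-2}\geq0$.
\item With the slopes of $\sF$ taken for $A^{m-1}$, one has
\[
(A^m)\,(\Delta(\sF)\cdot A^{m-2})+r^2(\mu_{\max}-\mu)(\mu-\mu_{\min})\geq0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Fujita approximations}\label{sub:fujita}

Let $P$ be a projective manifold of dimension $m\geq3$. Let $L$ and $H\not\equiv0$ be basepoint-free divisors with $L$ big. Set
\[
\alpha_s=L-sH,\qquad \sigma=\sup\{s\mid\alpha_s\text{ is pseudoeffective}\}.
\]
Then $\alpha_s$ is big for $0\leq s<\sigma$.

\begin{lemma}\label{lem:approx}
For every rational $s\in[0,\sigma)$ there are smooth birational models $P_\nu\to P$ and decompositions $\alpha_s\equiv A_\nu+N_\nu$ into $\Q$-divisors on $P_\nu$, with $A_\nu$ ample and $N_\nu$ effective with simple normal crossing support, such that the following holds as $\nu\to\infty$.
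\begin{enumerate}[(a)]
\item For $j+a+c=m$ the numbers $A_\nu^j\cdot L^a\cdot H^c$ converge. The limit extends to a continuous function of $s\in[0,\sigma)$, with value $L^{j+a}\cdot H^c$ at $s=0$.
\item $A_\nu^m$ converges to $\vol(\alpha_s)$.
\item If $\eta<1-s/\sigma$, then $\eta L\leq A_\nu$ for $\nu\gg0$.
\end{enumerate}
\end{lemma}

The limits in (a) are the positive intersection products of \cite{BFJ09}.

\begin{proof}
For a big $\Q$-divisor $\alpha$ and $k$ sufficiently divisible, let $kM_k(\alpha)$ be the free part of $|k\alpha|$ on a resolution of its base ideal. On a common model one has $M_k(\alpha)\leq M_{k'}(\alpha)$ if $k$ divides $k'$, and $M_k(\alpha')\leq M_k(\alpha)$ if $|k(\alpha-\alpha')|\neq\emptyset$. So the numbers $M_k(\alpha_s)^j\cdot L^a\cdot H^c$, which are at most $L^{j+a}\cdot H^c$, converge along $k=\nu!$ to a limit $I(s)$. For $j=m$ this is the volume, by Fujita's theorem \cite[Sect.11.4]{Laz04}.

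For rational $s<s'<\sigma$ and $0<\lambda<\frac{\sigma-s'}{\sigma-s}$, the divisor $\alpha_{s'}-\lambda\alpha_s$ is big. Hence $\lambda^jI(s)\leq I(s')\leq I(s)$, and $I$ extends continuously. Similarly $\alpha_s-\eta L$ is big for $\eta<1-s/\sigma$, so $\eta L\leq M_k(\alpha_s)$ for $k$ sufficiently divisible.

By Kodaira's lemma we can choose the model so that $\alpha_s\equiv A'+N'$ with $A'$ ample, $N'$ effective, and the union of $N'$ and the fixed part of $|k\alpha_s|$ simple normal crossing. We take $A_\nu=(1-\epsilon_\nu)M_{\nu!}(\alpha_s)+\epsilon_\nu A'$ with rational $\epsilon_\nu>0$ tending to zero sufficiently fast.
\end{proof}

We fix such sequences, drop the index $\nu$ from $A$ and $N$, and write $\ip xy=x\cdot y\cdot A^{m-2}$. Since $N\equiv L-sH-A$, the limits
\begin{gather*}
v=\lim\ip AA,\qquad b=\lim\ip AH,\qquad h=\lim\ip HH,\\
p=\lim\ip HN,\qquad q=-\lim\ip NN
\end{gather*}
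define continuous functions of $s\in[0,\sigma)$. Their values at $s=0$ are
\[
v_0=L^m,\qquad b_0=L^{m-1}\cdot H,\qquad h_0=L^{m-2}\cdot H^2,\qquad p=q=0 .
\]
We have $v>0$, $0<b\leq b_0$, $0\leq h\leq h_0$ and $p\geq0$.

The next lemma is a uniform version of the orthogonality estimate \cite[Thm.4.1]{BDPP13}, with the same proof.

\begin{lemma}\label{lem:orth}
For every rational $s\in[0,\sigma)$ there is a sequence $e_\nu\to0$ with the following property. Let $B_1,B_2\leq L+H$ be nef $\Q$-classes on a smooth birational model dominating $P_\nu$. If $\vol(A+t(B_1-B_2))\leq\vol(\alpha_s)$ for all $t\in[0,1]$, then $\ip{A}{B_1-B_2}\leq e_\nu$.
\end{lemma}

\begin{proof}
Apply Siu's inequality to $A+tB_1$ and $tB_2$. With $C=m2^m(L+H)^m$ it gives
\[
\vol(\alpha_s)\geq A^m+mt\ip{A}{B_1-B_2}-Ct^2 .
\]
Now take rational numbers $t=t_\nu>0$ tending to zero with $t_\nu^2\geq\vol(\alpha_s)-A^m$.
\end{proof}

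\begin{corollary}\label{cor:vol}
We have $\ip AN\to0$ and $q\geq0$. Moreover, on $[0,\sigma)$ one has
\[
(\sigma-s)\,b\leq v,\qquad v(s)\leq v_0-m\int_0^sb,\qquad \frac{b}{b_0}\geq1-(m-1)\frac{p+sh}{b}.
\]
\end{corollary}

\begin{proof}
By continuity we may assume that $s$ is rational. Lemma \ref{lem:orth} with $B_1=L$ and $B_2=A+sH$ gives $\ip AN\to0$. So $q\geq0$ by the Hodge index theorem, and the first inequality is the limit of $\alpha_\sigma\cdot A^{m-1}\geq0$.

For $s'<s$ we have $\vol(\alpha_{s'})\geq(A+(s-s')H)^m$, hence $v(s')\geq v(s)+m(s-s')b(s)$. Riemann sums give the second inequality.

Finally $\ip LH\to b+p+sh$. By the Khovanskii--Teissier inequalities we get $b/b_0\geq\big(b/(b+p+sh)\big)^{m-1}$, which implies the third inequality.
\end{proof}

\section{The monad of a hypersurface}

From now on we fix $n\geq2$ and $d\geq3$, and set
\[
D=d-1,\qquad m=2n-1,\qquad s_0=\frac{2}{n+1}.
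\]

\subsection{Intersection numbers}

To obtain bounds that are uniform in $n$ we work in a slightly more general setting.

\begin{definition}
Let $Y$ be a projective manifold of dimension $n$ with an ample divisor $H$. A \emph{monad of degree $d$} on $Y$ is a complex
\[
\sO_Y(-H)\to V\otimes\sO_Y\to\sO_Y(DH),\qquad\dim V=n+2,
\]
in which the first map is injective on every fibre and the second map is surjective.
\end{definition}

Given a monad, the divisor $H$ is basepoint-free. We define vector bundles
\[
E=(V\otimes\sO_Y)/\sO_Y(-H),\qquad K=\ker(E\to\sO_Y(DH))
\]
of ranks $n+1$ and $n$. The bundle $K(DH)$ is a quotient of $\wedge^2E$, so it is globally generated. Its first Chern class is $dH$. Let $\pi\colon P=\PP(K(DH))\to Y$ be its projectivisation, with tautological class $L$. Then $\dim P=m$.

A point of $P$ is a pair $(x,\Lambda)$, where $\Lambda\subset V$ has codimension two, contains the line $\sO_Y(-H)_x$ and maps to zero in $\sO_Y(DH)_x$. The spaces $V/\Lambda$ form a globally generated quotient bundle $Q$ of $\pi^*E$, with an exact sequence
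\[
0\to\sO_P(L-DH)\to Q\to\sO_P(DH)\to0 .
\]
Thus $c_1(Q)=L$ and $c_2(Q)=DH\cdot(L-DH)$. We denote by $\sigma=\sigma(Y)$ the largest $s$ such that $L-sH$ is pseudoeffective.

A smooth hypersurface $X=\{F=0\}$ of degree $d$ has a natural monad, given by the tautological line and the differential of $F$. In this case $K(DH)=T_X\otimes\sO_X(d-2)$, so
\begin{equation}\label{eq:tau}
\tau(X)=d-2-\sigma(X).
\end{equation}

\begin{lemma}\label{lem:numbers}
For a monad of degree $d$ there is a constant $c>0$ such that
\begin{equation}\label{eq:top}
(L-sH)^m=c\,(D-s)^{n-2}\big(2D-(n+1)s(d-s)\big).
\end{equation}
In particular $L$ is big, so Subsection \ref{sub:fujita} applies. One has
\[
v_0\leq ms_0b_0,\qquad Dh_0\leq b_0,\qquad\sigma\leq1 .
\]
\end{lemma}

\begin{proof}
Put $u=D-s$. Then $L-sH$ is the tautological class of $K$ twisted by $uH$. By the monad, its top power is the term of degree $n$ in the Segre series
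\[
\frac{(1-(u-1)H)\,(1-(u+D)H)}{(1-uH)^{n+2}} .
\]
With $c=\frac1{n-1}\binom{2n-1}{n-2}H^n$ this term is
\[
c\,u^{n-2}\big(2(2n+1)u^2-2nu(2u+D-1)+(n-1)(u-1)(u+D)\big).
\]
The last factor equals $(n+1)u(u-D+1)-(n-1)D$, which gives \eqref{eq:top}. Taking the value and the derivative at $s=0$ we get
\[
\frac{v_0}{mb_0}=\frac{2D}{2(n-2)+(n+1)d}\leq s_0 .
\]
Since $Q$ is globally generated, we have $0\leq c_2(Q)\cdot L^{m-2}=D(b_0-Dh_0)$. For the same reason $c_2(Q)^{n-1}$ is non-negative on effective divisors. From $c_1(K)=(1-D)H$ we obtain $(L-sH)\cdot c_2(Q)^{n-1}=D^{n-1}(1-s)H^n$. Hence $\sigma\leq1$.
\end{proof}

\subsection{Existence of twisted symmetric vector fields}

\begin{proposition}\label{prop:big}
Every smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$ satisfies $\sigma(X)>\frac{2D}{(n+1)d}$.
\end{proposition}

\begin{proof}
Let $\widehat K$ be the kernel of $V\otimes\sO_X\to\sO_X(D)$. There are exact sequences
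\begin{gather*}
0\to\Sym^k\widehat K\to\Sym^kV\otimes\sO_X\to\Sym^{k-1}V\otimes\sO_X(D)\to0,\\
0\to\Sym^{k-1}\widehat K\otimes\sO_X(-1)\to\Sym^k\widehat K\to\Sym^kK\to0 .
\end{gather*}
For $a\gg0$ the line bundle $\sO_X(a)$ has no higher cohomology. So there is an $a_0$, independent of $k$, such that $H^i(X,\Sym^kK\otimes\sO_X(a))=0$ for $i\geq2$ and $a\geq a_0$.

Let $s=\frac{2D}{(n+1)d}$ and $a=k(D-s)$. For $k$ large and divisible we obtain
\[
h^0(P,k(L-sH))\geq\chi(P,k(L-sH)).
\]
The last factor in \eqref{eq:top} equals $(n+1)s^2>0$. So $L-sH$ is big by Riemann--Roch.
\end{proof}

\subsection{Polar varieties}

We call a monad \emph{admissible} in the following two cases:
\begin{itemize}
\item $\dim Y\geq3$, $\Pic(Y)=\mathbb ZH$, and $V^*\to H^0(Y,\sO_Y(H))$ is injective;
\item it is the natural monad of a smooth surface $Y\subset\PP^3$.
\end{itemize}
By the Lefschetz theorem the natural monad of a smooth hypersurface is admissible.

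\begin{lemma}\label{lem:polar}
Let $3\leq\ell<n$, and suppose that $\sigma(Y)\leq\beta$ for all admissible monads of degree $d$ in dimension $\ell$. Then $\sigma(X)\leq\beta$ for every smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$.
\end{lemma}

\begin{proof}
Let $F$ be the equation of $X$ and let $\Pi\subset V$ be a general subspace of dimension $n-\ell$. Set
\[
Y=\{x\in X\mid \mathrm dF_x|_\Pi=0\}.
\]
The partial derivatives of $F$ have no common zero. So by Bertini's theorem $Y$ is a smooth complete intersection of dimension $\ell$ and multidegree $(d,D,\dots,D)$. It lies in no hyperplane, and $\Pic(Y)=\mathbb ZH$. As the form $F|_\Pi$ is non-singular, no point of $Y$ is a line contained in $\Pi$. Thus
\[
\sO_Y(-H)\to(V/\Pi)\otimes\sO_Y\to\sO_Y(DH)
\]
is an admissible monad. Its projective bundle is $P_Y=\{(x,\Lambda)\in P\mid\Pi\subset\Lambda\}$, and its classes $L$ and $H$ are restricted from $P$.

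The triples $(x,\Lambda,\Pi)$ with $\Pi\subset\Lambda$ form a Grassmann bundle over $P$. It is irreducible and dominates the Grassmannian of subspaces $\Pi$. Hence a given effective divisor on $P$ does not contain $P_Y$ for general $\Pi$. If its class is $kL-jH$, this gives $j\leq\beta k$.
\end{proof}

\section{Hypersurfaces of large degree}

In this section we fix an admissible monad with $\sigma\geq s_0$ and use the notation of Subsection \ref{sub:fujita}. For $s\in[0,s_0)$ we write $\delta=s_0-s$. Note that
\[
c_1(E)=H,\qquad\mathrm{ch}_2(E)=-\tfrac12H^2,\qquad\Delta(E)=(n+2)H^2 .
\]

\subsection{Semistability on a Fujita approximation}

The polarisation $A$ does not come from $Y$, so the semistability of the pull-back of $E$ needs a proof. We show that it holds as long as the volume is not too small.

\begin{proposition}\label{prop:stable}
Let $s\in[0,s_0)$ be rational, and suppose that
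\begin{equation}\label{eq:hyp}
b>12n^2h,\qquad v>2n^3h,\qquad q<\frac{v}{400},\qquad\delta d\geq20 .
\end{equation}
Then for $\nu\gg0$ the pull-back of $E$ to $P_\nu$ is semistable for $A^{m-1}$.
\end{proposition}

\begin{proof}
In this proof $v,b,h,q$ denote the intersection numbers on $P_\nu$ instead of their limits. They satisfy \eqref{eq:hyp} for $\nu\gg0$.

Let $\sF$ be a torsion-free quotient of $E$ on $P_\nu$, of rank $i$ with $1\leq i\leq n$. Set
\[
\xi=c_1(\sF)-\tfrac{i}{n+1}H .
\]
The surjection $V\otimes\sO\to\sF$ defines a rational map to a Grassmannian. Let $g$ be a resolution of this map, defined on a smooth model $P'\to P_\nu$, and let $B$ be the pull-back of the Pl\"ucker class. Then $B$ is nef and its push-forward to $P_\nu$ is $c_1(\sF)$. Hence
\[
\ip\xi A=\ip BA-\tfrac i{n+1}b\geq-b,\qquad\ip\xi H=\ip BH-\tfrac i{n+1}h\geq-h .
\]
Let $\gamma$ be a general line in a general fibre of $\pi$. The map $P'\to P$ is an isomorphism near $\gamma$. We say that $\sF$ is of the \emph{first kind} if $B\cdot\gamma\geq1$, and of the \emph{second kind} if $B\cdot\gamma=0$.

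\smallskip
\emph{Step 1. If $\sF$ is of the first kind, then $\ip\xi H\geq\frac{b}{2n}$.}

A general member of $|H|$ on $P'$ is smooth and irreducible, and it is dominated by the lines $\gamma$. Since $A\cdot\gamma\leq L\cdot\gamma=1$, the restriction of $A-B$ to this member is not big. Siu's inequality gives $b\leq(m-1)\ip BH$. Therefore $\ip\xi H\geq\frac{b}{2n-2}-h\geq\frac b{2n}$.

\smallskip
\emph{Step 2. For $\nu\gg0$, every $\sF$ of the second kind satisfies $\ip\xi A\geq\frac{b}{4(n+1)}$.}

Here $g$ contracts the general fibre of $P'\to Y$, so it comes from a rational map $\bar g$ on $Y$. This map is not constant, because no non-zero linear form on $V$ vanishes on all the lines $\sO_Y(-H)_x$. Let $B_Y$ be the class of the linear system without fixed part that defines $\bar g$. Its base locus has codimension at least two. So $B_Y-B$ is represented by an effective divisor that is exceptional over $P$.

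\emph{1st case. Assume that $n\geq3$.} Then $B_Y=cH$ with $c\geq1$. Adding an effective exceptional divisor does not change the volume of $\alpha_s$, so Lemma \ref{lem:orth} applies to $B_1=H$ and $B_2=B/c$. It gives $\ip BA\geq b-e_\nu$, and thus $\ip\xi A\geq\frac b{n+1}-e_\nu$. This proves the claim, as $e_\nu$ does not depend on $\sF$.

\emph{2nd case. Assume that $Y\subset\PP^3$ is a surface.} Set $\beta_j=B\cdot A^j\cdot L^{2-j}$. The map $\bar g$ is not constant on a general plane section, and a smooth plane curve of degree $d$ has gonality $d-1$. So $B_Y\cdot H\geq d-1$. Since $\pi_*(L^2)=dH$, we have $b\leq b_0=d^2$. As $d\geq20$, it follows that
\[
\beta_0=d\,(B_Y\cdot H)\geq\tfrac{19}{20}\,b .
\]
Next apply the Cauchy--Schwarz inequality to the components of $B$ and $N$ orthogonal to $A$. Since $\ip BB\geq0$, we get
\[
\ip BN\leq\beta_2\Big(\frac{\ip AN}{v}+\sqrt{\frac qv+\frac{\ip AN^2}{v^2}}\ \Big).
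\]
The last factor does not depend on $\sF$, and it is at most $\frac1{20}$ for $\nu\gg0$.

Since $\delta<1-s/s_0\leq1-s/\sigma$, Lemma \ref{lem:approx}(c) gives $\delta\beta_0\leq\beta_1$ for $\nu\gg0$. Hence
\[
\ip BH\leq B\cdot H\cdot L=\frac{\beta_0}d\leq\frac{\beta_1}{\delta d}\leq\frac{\beta_1}{20}.
\]
Now $\beta_1=\beta_2+\ip BN+s\ip BH$ yields $\beta_1\leq\frac{21}{19}\beta_2$. Together with $\beta_0\beta_2\leq\beta_1^2$ this shows
\[
\ip BA=\beta_2\geq\big(\tfrac{19}{21}\big)^2\beta_0>\tfrac34b .
\]
Thus $\ip\xi A\geq\frac34b-\frac23b=\frac b{12}$, as claimed.

\smallskip
\emph{Step 3. Conclusion.}

Assume that $E$ is not semistable for $A^{m-1}$. The quotients with $\ip\xi A<0$ form a bounded family by Grothendieck's lemma \cite[Lemma 1.7.9]{HL10}, so they give finitely many numerical classes $\xi$. They are of the first kind by Step 2. Let $t$ be the maximum of $-\ip\xi A/\ip\xi H$ over these classes, and set $A_t=A+tH$. By Step 1 we have $0<t\leq2n$, and $\ip\xi{A_t}\geq0$ for all quotients of the first kind. A quotient of the second kind satisfies
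\[
\ip\xi{A_t}\geq\frac{b}{4(n+1)}-2nh>0 .
\]
So $E$ is semistable for $A_t\cdot A^{m-2}$, and it has a quotient $\sF$ of the first kind with $\ip\xi{A_t}=0$. This quotient and its kernel $\sF'$ are then semistable too. We have
\[
\frac{\Delta(E)}{n+1}=\frac{\Delta(\sF)}{i}+\frac{\Delta(\sF')}{n+1-i}-\frac{n+1}{i(n+1-i)}\,\xi^2 ,
\]
so Theorem \ref{thm:bog}(a) gives $-\ip\xi\xi\leq\frac{n+2}4h\leq\frac n2h$.

Let $H'$ be the component of $H$ orthogonal to $A_t$. Then
\[
-\ip{H'}{H'}=\frac{b^2-hv}{\ip{A_t}{A_t}}\leq\frac{b^2}v .
\]
By Step 1 and the Cauchy--Schwarz inequality on $A_t^\perp$ we obtain
\[
\frac{b^2}{4n^2}\leq\ip\xi H^2=\ip\xi{H'}^2\leq\frac{nh}2\cdot\frac{b^2}v .
\]
Thus $v\leq2n^3h$, in contradiction to \eqref{eq:hyp}.
\end{proof}

\subsection{Modification along the negative part}

The following estimate is the heart of the proof, and it explains the number $\frac2{n+1}$.

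\begin{proposition}\label{prop:key}
Under the assumptions of Proposition \ref{prop:stable} one has
\[
2(n+1)\,\delta\,p+4q\leq(n+2)\,h .
\]
\end{proposition}

\begin{proof}
By Kawamata's covering lemma \cite[Prop.4.1.12]{Laz04}, the divisor $N$ becomes integral on a smooth finite cover of $P_\nu$. The bundle $E$ stays semistable on this cover \cite[Lemma 3.2.2]{HL10}. We work there and divide all intersection numbers by the degree of the cover.

Let $E_N\subset E$ be the preimage of $Q(-N)\subset Q$. Since $Q$ has rank two and $c_1(Q)=L$, we have
\[
c_1(E_N)=H-2N,\qquad\mathrm{ch}_2(E_N)=-\tfrac12H^2-L\cdot N+N^2 .
\]
Therefore
\[
\Delta(E_N)=(n+2)H^2+2(n+1)(L-s_0H)\cdot N-2(n-1)N^2 .
\]
Now $L-s_0H\equiv A+N-\delta H$ and $\ip AN\to0$. So
\[
\Delta(E_N)\cdot A^{m-2}\longrightarrow(n+2)h-2(n+1)\delta p-4q .
\]
On the other hand $E(-N)\subset E_N\subset E$, and $E$ is semistable for $\nu\gg0$. This gives
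\[
\mu(E)-\ip AN\leq\mu_{\min}(E_N)\leq\mu_{\max}(E_N)\leq\mu(E).
\]
By Theorem \ref{thm:bog}(b) we get $\Delta(E_N)\cdot A^{m-2}\geq-(n+1)^2\ip AN^2/A^m$. The right-hand side tends to zero.
\end{proof}

\subsection{Proof of the main statement}

\begin{proposition}\label{prop:sigma}
Every admissible monad of degree $d$ in dimension $n$ satisfies
\[
\sigma\leq\frac2{n+1}+\frac{300\,n^2(n+\log d)}{d}.
\]
\end{proposition}

\begin{proof}
As $d\leq\frac32D$, it is enough to prove that $\sigma-s_0\leq200n^2(n+\log d)/D$. So we can assume
\[
\sigma\geq s_0+\frac{200n^3}{D}.
\]
Since $\sigma\leq1$, this forces $D\geq200n^3$. Set $\delta_0=10n/D<s_0$ and $I=[0,s_0-\delta_0]$, and consider
\[
S=\{s\in I\mid b>b_0/2\ \text{ and }\ q<v/400\}.
\]

\emph{Step 1. We claim that $S=I$ and that on $I$ one has}
\begin{equation}\label{eq:boot}
b\geq\Big(1-\frac{4n}{\delta D}\Big)b_0,\qquad q\leq\frac v{800}.
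\end{equation}

Let $s\in S$ be rational. By Lemma \ref{lem:numbers} and Corollary \ref{cor:vol} we have
\[
h\leq\frac{b_0}{D}<\frac{2b}{D},\qquad v\geq(\sigma-s)b>100n^3h .
\]
Moreover $\delta d\geq\delta_0d\geq20$. So \eqref{eq:hyp} holds, and Proposition \ref{prop:key} gives
\[
q\leq\frac{nh}2\leq\frac{v}{800},\qquad p\leq\frac{2h}{3\delta}.
\]
As $s\delta\leq s_0^2/4\leq\frac19$, we get $p+sh\leq h/\delta\leq2b/(\delta D)$. The last inequality of Corollary \ref{cor:vol} now gives \eqref{eq:boot} at $s$.

The set $S$ is open in $I$ and contains $0$. By continuity \eqref{eq:boot} holds on its closure. Since $\frac{4n}{\delta D}\leq\frac25$ on $I$, the inequalities \eqref{eq:boot} imply those defining $S$. Hence $S$ is closed, and $S=I$.

\smallskip
\emph{Step 2. Conclusion.}

Take $s=s_0-\delta_0$. From $v_0\leq ms_0b_0$, Corollary \ref{cor:vol} and \eqref{eq:boot} we obtain
\[
v(s)\leq mb_0\Big(\delta_0+\frac{4n}D\log\frac{s_0}{\delta_0}\Big)\leq\frac{2nb_0}{D}\,(10n+4n\log d).
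\]
Therefore
\[
\sigma-s_0\leq\sigma-s\leq\frac{2v(s)}{b_0}\leq\frac{n^2(40+16\log d)}{D},
\]
which is stronger than required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of \eqref{eq:tau} and Propositions \ref{prop:big} and \ref{prop:sigma}, it remains to show that $\sigma(X)\leq s_0+31/y$, where $y=d^{1/4}$. If $y<15$, this follows from $\sigma(X)\leq1$.

Otherwise let $\ell=\lfloor y/5\rfloor\geq3$. As $\log d\leq\frac32y$, the error term in Proposition \ref{prop:sigma} is at most $21/y$ in all dimensions up to $\ell$. This settles the case $n\leq\ell$. For $n>\ell$, Lemma \ref{lem:polar} gives
\[
\sigma(X)\leq\frac2{\ell+1}+\frac{21}y\leq\frac{31}y .\qedhere
\]
\end{proof}

\section{Fermat hypersurfaces}

For the Fermat hypersurface we sweep out $P$ by finite covers of projective bundles over curves. The vanishing then follows from the semistability of these bundles. All indices $i$ run from $0$ to $n+1$.

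\subsection{A semistable bundle}

Let $t_0,\dots,t_{n+1}\in\C$ be pairwise distinct, and let $\PP^1\subset\PP^{n+1}$ be the line spanned by $(1,\dots,1)$ and $(t_0,\dots,t_{n+1})$. It meets the coordinate hyperplanes transversally in pairwise distinct points $p_i$. So its preimage $C$ under $(\rho_i)\mapsto(\rho_i^D)$ is a smooth complete intersection curve, and $g\colon C\to\PP^1$ is a Galois cover.

Let $H_C$ be the hyperplane class of $C$ and $e$ its degree. The divisors $\Gamma_i=\{\rho_i=0\}$ are reduced, pairwise disjoint and of degree $e$. We have $g^*p_i=D\Gamma_i$, so $\deg g=De$. The map
\[
\sO_C^{\oplus(n+2)}\to\sO_C(H_C)^{\oplus2},\qquad w\mapsto\Big(\sum\rho_iw_i,\ \sum t_i\rho_iw_i\Big)
\]
is surjective. Its kernel $W$ has rank $n$ and degree $-2e$. We also set
\[
U=\Big\{z\in\C^{n+2}\ \Big|\ \sum z_i=\sum t_iz_i=0\Big\}.
\]
The vectors of $U$ supported in a given set of $c$ coordinates form a space of dimension $\max\{c-2,0\}$.

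\begin{lemma}\label{lem:W}
The vector bundle $W$ is semistable.
\end{lemma}

\begin{proof}
Setting $z_i=\rho_iw_i$ identifies $W(-H_C)$ with the subsheaf $W'\subset U\otimes\sO_C$ of those sections for which $z_i$ vanishes on $\Gamma_i$ for all $i$. It is Galois invariant and has slope $-\frac{n+2}ne$.

The maximal destabilising subsheaf $\sG\subset W'$ is saturated and Galois invariant. Hence $\sG=g^*\sG_0\cap W'$ for a subbundle $\sG_0\subset U\otimes\sO_{\PP^1}$. Let $r\leq n$ be the rank of $\sG_0$ and $-a$ its degree. Let $c$ be the number of indices $i$ such that $z_i$ is not zero on the fibre of $\sG_0$ at $p_i$. Then $\deg\sG=-(Da+c)e$, and we have to prove
\[
Da+c\geq\frac{n+2}{n}\,r .
\]
Write $\sG_0$ as a direct sum of $u$ trivial line bundles and $r-u$ line bundles of negative degree, so that $a\geq r-u$.

If $u=0$, then $Da\geq2r$ because $d\geq3$. If $u\geq1$, the trivial summands form a constant subspace of $U$ of dimension $u$. At least $u+2$ coordinates are non-zero on it, so $c\geq u+2$ and $Da+c\geq r+2$. In both cases the inequality follows.
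\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
The strict inequality is Proposition \ref{prop:big}. By \eqref{eq:tau} it remains to show that $H^0(P,kL-jH)=0$ whenever $k\geq1$ and $j(nd+2)>4Dk$. These are countably many open conditions on $X$. So we can assume that $X=\{\sum x_i^d=0\}$.

Let $f$ be a non-zero section of $kL-jH$, and let $(x,\Lambda)\in P$ be a general point. Then $f$ does not vanish there, and all $x_i$ are non-zero. The space $\Lambda$ is the common kernel of two linear forms with coefficients $(x_i^D)$ and $(t_ix_i^D)$, where $(t_i)$ is a general solution of $\sum t_ix_i^d=0$. In particular the $t_i$ are pairwise distinct. They define a curve $C$ and a bundle $W$ as above. Consider
\[
T=\Big\{(\rho,\lambda)\in C\times\PP^{n+1}\ \Big|\ \sum\rho_i\lambda_i^d=\sum t_i\rho_i\lambda_i^d=0\Big\}.
\]
The formula $w_i=\lambda_i^d$ defines a finite flat morphism from $T$ to the bundle $\PP(W^*)$ of lines in $W$. The tautological class $\zeta_W$ pulls back to $dJ$, where $J$ is the hyperplane class of the second factor. Let $T'$ be the normalisation of an irreducible component of $T$ through the point $((1,\dots,1),x)$. It has dimension $n\geq2$.

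The products $\rho_i\lambda_i$ all vanish only if $\lambda$ is the $i$-th coordinate point and $\rho\in\Gamma_i$ for some $i$. Let $T^\circ\subset T'$ be the complement of these finitely many points. On $T^\circ$ the vector $(\rho_i\lambda_i^d)$ is a non-zero element of $U$, so at least three $\lambda_i$ are non-zero. Therefore the linear forms with coefficients
\[
(\lambda_i^D)\qquad\text{and}\qquad(t_i\lambda_i^D)
\]
are independent. Their common kernel $\Lambda'$ contains $x'=(\rho_i\lambda_i)$. By the definition of $C$, their span contains the form with coefficients $(\rho_i^D\lambda_i^D)=(x_i'^D)$. Hence $x'\in X$ and $(x',\Lambda')\in P$.

We have constructed a morphism $T^\circ\to P$ whose image contains $(x,\Lambda)$. The pull-back of $H$ is $H_C+J$. The pull-back of $Q$ is $\sO(DJ)^{\oplus2}$, so that of $L$ is $2DJ$. Thus $f$ pulls back to a non-zero section of
\[
(2Dk-j)J-jH_C ,
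\]
which extends to $T'$ by normality. Taking the norm of its $d$-th power, we see that a positive multiple of $(2Dk-j)\zeta_W-djH_C$ is effective on $\PP(W^*)$.

By Lemma \ref{lem:W}, every symmetric power $\Sym^aW^*$ is semistable of slope $2ae/n$. A semistable bundle with a non-zero section has non-negative slope. So
\[
dj\leq\frac2n\,(2Dk-j),
\]
that is, $j(nd+2)\leq4Dk$.
\end{proof}

\end{document}
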